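\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{question}{Question}[section]

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\Dl}{\Delta}
\newcommand{\sg}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\spn}{\operatorname{span}}

\title{\large\bf GENUS AND FIBEREDNESS OF TWISTED TORUS KNOTS\\[1mm]
AND THE HIRASAWA--MURASUGI CONJECTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We prove the conjecture of Hirasawa and Murasugi that a Dean knot (twisted torus knot) is fibered if and only if its Alexander polynomial is monic. We also show that the degree of this polynomial always equals the genus, and we give formulas for the genus and the leading coefficient. The main tool is an inequality for lattice points in a strip, which rules out cancellation in the extreme degrees of a Fox determinant.

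\tableofcontents

\section{Introduction}

Two classical facts connect the Alexander polynomial $\Dl$ of a knot $K$ with its Seifert surfaces. The span of $\Dl$ is at most twice the genus $g(K)$. If $K$ is fibered, then equality holds and $\Dl$ is \emph{monic}, that is, its leading coefficient is $\pm1$. For alternating knots the genus estimate is exact \cite{Cr,Mu}, and a monic polynomial implies fiberedness \cite{Mu2}. It is natural to ask which classes of closed braids behave equally well.

Closed 3-braids were treated by Stoimenow \cite{St} and, independently, by Ni \cite{Ni}. It is shown in \cite{St} that a 3-braid knot with monic polynomial is fibered, although the degree of $\Dl$ can be smaller than the genus. On 4 strings there are already non-trivial knots with $\Dl=1$.

One family in the classification of \cite{St} was handled using work of Hirasawa and Murasugi, which concerns braids on any number of strings. For coprime $p,q$, for $1<r<p$ and for $s\ne0$, the \emph{Dean knot} $K(p,q|r,rs)$ is the closure of the $p$-braid
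\begin{equation}\label{braid}
(\sg_{p-1}\sg_{p-2}\cdots\sg_1)^q\,(\sg_1\sg_2\cdots\sg_{r-1})^{rs}\,.
\end{equation}
These knots were introduced by Dean \cite{De} in the study of Seifert fibered surgeries, and are now usually called \emph{twisted torus knots}. They include many of the simplest hyperbolic knots \cite{CDW} and many Lorenz knots \cite{BK}. The following is recorded in the appendix of \cite{St}; see also \cite{HM}.

\begin{conj}[Hirasawa--Murasugi]\label{cj}
A Dean knot is fibered if and only if its Alexander polynomial is monic.
\end{conj}

According to \cite{St}, Hirasawa and Murasugi proved this for $q\equiv\pm1\bmod p$ and for $r=p-1$. When $q$ and $s$ have the same sign, the braid \eqref{braid} is positive or negative, and its closure is fibered. The difficulty lies in opposite signs, where the two factors can cancel to a large extent. Doleshal \cite{Do} found a range in which the knot is still a positive braid knot, and Lee \cite{Le} determined when it is trivial. Formulas for $\Dl$ were given by Morton \cite{Mo} for $r=2$, and by Adnan and Park \cite{AP} in general; the latter authors derived lower bounds on the genus for certain families.

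We prove the conjecture, and show in addition that $\Dl$ determines the genus. Changing the signs of both $q$ and $s$ gives the mirror image, so we take $q>0$. We allow the wider range $r<p+q$ (see \S\ref{Sttk}).

\begin{theorem}\label{th1}
Let $p,q>0$ be coprime, $2\le r<p+q$ and $s\ne0$. Then for $K=K(p,q|r,rs)$ the following hold.
\begin{enumerate}
\item $\spn\Dl(K)=2g(K)$.
\item $K$ is fibered if and only if $\Dl(K)$ is monic.
\end{enumerate}
\end{theorem}

Both properties can be read off from the parameters. The points $(N,M)\in\bZ^2$ with $0\le qN-pM\le r$ can be numbered $v_n=(N_n,M_n)$ so that both coordinates are non-decreasing in $n$ and $v_0=(0,0)$. Exactly one $k\in\{1,\dots,r\}$ satisfies $qN_k-pM_k=r$ (see lemma \ref{chain}). Put
\begin{equation}\label{XY}
\begin{gathered}
I=\{1,\dots,k\}\,,\qquad J=\{k+1,\dots,r+1\}\,,\\
X_n=qN_n+rs(n-1)\,,\qquad Y_n=pM_n+rs(n-1)\,.
\end{gathered}
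\end{equation}
We write $X_I=\max_{n\in I}X_n$, and define $X_J$, $Y_I$, $Y_J$ in the same way. Let $\mu$ be the number of $n\in I$ with $X_n=X_I$, and $\nu$ the number of $n\in J$ with $Y_n=Y_J$.

\begin{theorem}\label{th2}
Under the assumptions of theorem \ref{th1},
\begin{equation}\label{genus}
g(K)=X_I+Y_J-pM_k-rsk-r+1-\frac{(p+1)(q+1)+r(r-1)s}{2}\,,
\end{equation}
and the leading coefficient of $\Dl(K)$ is $\pm\mu\nu$. Thus $K$ is fibered exactly when $\mu=\nu=1$.
\end{theorem}

The proof starts from a presentation of the knot group with three generators and two relations, similar in spirit to those used in \cite{Mo,AP}. It expresses $\Dl$ through a $2\times2$ determinant whose entries have, up to sign, only positive coefficients. The new point is that the diagonal product always has strictly larger degree than the off-diagonal one. This is proved in \S\ref{Slat} by an induction which resembles the Euclidean algorithm and Rauzy's induction for interval exchanges \cite{Ra}.

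The presentation is derived in \S\ref{Sgrp}, and the theorems are proved in \S\ref{Spf}. There the degree inequality is combined with a theorem of Friedl and Vidussi to find the genus, and with an argument modeled on Brown's criterion \cite{Br} to obtain a fibration. Some consequences and examples are collected in \S\ref{Sex}.

We do not settle the braid index problems discussed in \cite{St}. In particular, nothing here bears on the furthest-reaching of them, the Murasugi--Przytycki conjecture for alternating links.

\section{Preliminaries, basic definitions and conventions}

The \emph{span} of a non-zero Laurent polynomial is its maximal degree minus its minimal degree. For a quotient of two such polynomials we take the difference of the spans. The symbol $\doteq$ means equality up to a unit.

\subsection{Twisted torus knots}\label{Sttk}

Write $S^3=V\cup W$ as a union of two solid tori with common boundary $T=\bR^2/\bZ^2$. We use coordinates $(\theta_1,\theta_2)$ on $T$ in which $\{\theta_1=0\}$ is a meridian of $V$ and $\{\theta_2=0\}$ is a meridian of $W$. Put
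\[
\eta=p\theta_2-q\theta_1+q\,.
\]
The curve $K_0=\{\eta\in\bZ\}$, oriented in the direction $(p,q)$, is the $(p,q)$-torus knot. We orient $S^3$ so that it is the positive one.

On the open unit square, $\eta$ takes the values in $(0,p+q)$. Let $a$ be the segment
\[
\theta_1+\theta_2=1\,,\qquad \tfrac12\le\eta\le r+\tfrac12\,.
\]
For $r<p+q$ it lies in the open square, and $K_0$ crosses it $r$ times, always in the same direction. In a thin collar of $T$, take the disk $D=a\times[-1,1]$, with boundary $c$. The knot $K=K(p,q|r,rs)$ is obtained from $K_0$ by $s$ right-handed full twists along $D$.

If $r<p$, then $a$ can be slid along the lines $\eta=\mathrm{const}$ until it is parallel to a meridian of $V$. In that case $K$ is the closure of \eqref{braid}.

\subsection{Alexander polynomials, genus and fibering}

Let $\pi$ be the group of an oriented knot $K$, and $\vp:\pi\to\bZ$ the linking number with $K$. We call $\vp(\gamma)$ the \emph{degree} of $\gamma\in\pi$.

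Suppose that $\pi=\langle x,y,\ell\mid R_1,R_2\rangle$ with $\vp(\ell)=r\ne0$. Let $m$ be the $2\times2$ matrix of Fox derivatives of $R_1,R_2$ with respect to $x,y$. For a representation $\rho:\pi\to U(d)$, let $m^\rho$ be the $2d\times2d$ matrix obtained by replacing each $\gamma\in\pi$ by $t^{\vp(\gamma)}\rho(\gamma)$. The quotient
\begin{equation}\label{wada}
\tau(K,\rho)=\frac{\det m^\rho}{\det\big(t^r\rho(\ell)-1\big)}
\end{equation}
is Wada's twisted Alexander invariant \cite{Wa}. Up to units of $\mathbb C[t^{\pm1}]$ it does not depend on the presentation, and it agrees with the twisted Reidemeister torsion of the knot exterior \cite{Ki}. For the trivial one-dimensional representation we have the classical formula, valid up to $\pm t^i$,
\begin{equation}\label{fox}
\det m^{1}\doteq\Dl(t)\,\frac{t^r-1}{t-1}\,.
\end{equation}

We use the following two results.

\begin{theorem}[Friedl--Vidussi \cite{FV}]\label{thFV}
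For every non-trivial knot $K$ there is a representation $\rho:\pi\to U(d)$ such that $\tau(K,\rho)\ne0$ and $\spn\tau(K,\rho)=d\,(2g(K)-1)$.
\end{theorem}

\begin{theorem}[Stallings \cite{Sa}]\label{thSt}
If $\ker\vp$ is finitely generated, then $K$ is fibered.
\end{theorem}

\section{Lattice points in a strip}\label{Slat}

\subsection{The order of the points}

In this section $p,q>0$ are coprime and $1\le r<p+q$. The \emph{position} of $v=(N,M)\in\bZ^2$ is $j(v)=qN-pM$. Let
\[
\cC=\cC(p,q,r)=\{\,v\in\bZ^2:\ 0\le j(v)\le r\,\}\,.
\]
We write $v\le v'$ if this inequality holds in both coordinates.

\begin{lemma}\label{chain}
The set $\cC$ is totally ordered by $\le$. Number its points increasingly as $v_n$, with $v_0=(0,0)$, and let $j_n=j(v_n)$. Then:
\begin{enumerate}
\item $v_{n+r+1}=v_n+(p,q)$, and $j_1,\dots,j_{r+1}$ is a permutation of $0,\dots,r$.
\item If $k\in\{1,\dots,r\}$ is the index with $j_k=r$, then $v_k-v_n=v_{k-n}$ for all $n$.
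\end{enumerate}
\end{lemma}

\begin{proof}
If $N'>N$ and $M'<M$, the positions of $(N,M)$ and $(N',M')$ differ by at least $p+q>r$. So any two points of $\cC$ are comparable. As $p$ and $q$ are coprime, the points of a given position form one orbit of the translation by $(p,q)$. This proves part 1. The map $v\mapsto v_k-v$ preserves $\cC$, reverses its order and exchanges $v_0$ with $v_k$, which proves part 2.
\end{proof}

We call the sets $I$ and $J$ of \eqref{XY}, as well as the corresponding sets of points, the two \emph{blocks}. Positions in $I$ lie in $[1,r]$, and the last one is $r$. Positions in $J$ lie in $[0,r-1]$, and the last one is $0$.

\subsection{The position of the maxima}

\begin{prop}\label{key}
Let $\xi,\zeta,w$ be positive real numbers, linearly independent over $\bQ$. Define the \emph{height} of $v_n$ by
\[
\Phi_n=\xi N_n+\zeta M_n-wn\,.
\]
Then the highest point of $I$ has a larger position than the highest point of $J$.
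\end{prop}

\begin{proof}
The heights are distinct by linear independence. Adding a constant to the heights within one block does not affect the claim. Neither does translating a block by $(p,q)$.

There is a symmetry which we use twice. The map $(N,M)\mapsto(M-M_k,N-N_k)$ is an order-preserving bijection from $\cC(p,q,r)$ to $\cC(q,p,r)$. It replaces the position $j$ by $r-j$ and, up to translation, exchanges the two blocks. So the claim for $(p,q,\xi,\zeta)$ is equivalent to the claim for $(q,p,\zeta,\xi)$.

We use induction on $p+q+r$. If one block consists of a single point, this point has position $r$ (for $I$) or $0$ (for $J$), and the claim is clear. This covers $r=1$, so we may assume $p\ne q$.

\smallskip
\noindent{\bf Case 1.} $r<\max(p,q)$. By the symmetry, assume that $q>p$. Then $q>r$.

The difference $(N,M)$ of two consecutive points of $\cC$ has $M\ge N$. Indeed, $0\le M\le N-1$ would give
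\[
qN-pM\ge q+(q-p)(N-1)>r\,.
\]
Hence $(N,M)\mapsto(N,M-N)$ is an order-preserving bijection from $\cC(p,q,r)$ to $\cC(p,q-p,r)$. It preserves positions and blocks, and we still have $r<p+(q-p)$. In the new coordinates the height has the weights $(\xi+\zeta,\zeta,w)$. So induction applies.

\smallskip
\noindent{\bf Case 2.} $p,q\le r$. The step from a point of position $j$ to the next point of $\cC$ is now as follows.
\[
\begin{array}{c|c|c|c}
\text{position}&\text{step}&\text{next position}&\text{change of height}\\\hline
j\le r-q&(1,0)&j+q&\xi-w\\
r-q<j<p&(1,1)&j+q-p&\xi+\zeta-w\\
j\ge p&(0,1)&j-p&\zeta-w
\end{array}
\]
If $q=r$ then $I$ is a single point, and if $p=r$ then $J$ is. So assume $p,q<r$.

\smallskip
\noindent{\bf Case 2.1.} $\xi,\zeta>w$. The height increases at every step. The highest points of the blocks are their last points, of positions $r$ and $0$.

\smallskip
\noindent{\bf Case 2.2.} $\xi>w>\zeta$. A point with $0<j<p$ is not the last one in its block, and is followed by a higher point. The point $v_{r+1}$, of position $0$, is preceded by a higher point of position $p$. This point belongs to $J$, because $p\ne r$. So both highest points lie in
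\[
S=\{\,v\in\cC:\ j(v)\ge p\,\}\,.
\]
Translation by $(0,1)$ maps $S$ onto $\cC(p,q,r-p)$ and lowers all positions by $p$. It takes $v_{-1}=(0,-1)$ to the origin, and takes the parts of $I$ and $J$ in $S$ to the new blocks $I'$ and $J'$.

For each $N$, exactly one point of $\cC\setminus S$ has first coordinate $N$. It is the last point of $\cC$ with this first coordinate. Therefore the index $n$ of a point $(N,M)\in S$ in $\cC$ and its new index $n'$ satisfy $n=n'+N+\mathrm{const}$. On $S$ we thus have
\[
\Phi=(\xi-w)N+\zeta M-wn'+\mathrm{const}\,.
\]
The weights $(\xi-w,\zeta,w)$ are positive and independent, so induction applies.

\smallskip
\noindent{\bf Case 2.3.} $\zeta>w>\xi$. This follows from case 2.2 by the symmetry.

\smallskip
\noindent{\bf Case 2.4.} $\xi,\zeta<w$. Only the steps $(1,1)$ can increase the height. So the highest point of a block is either its first point or the end of such a step. The first points $v_1$ and $v_{k+1}$ have positions $q$ and $r-p$. The ends of the steps $(1,1)$ are exactly the points with $r-p<j<q$. So both highest points lie in
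\[
S=\{\,v\in\cC:\ r-p\le j(v)\le q\,\}\,.
\]
Put $r'=p+q-r$. Then $1\le r'<r$. The map $v\mapsto v'=v_1-v$ takes $S$ onto $\cC(p,q,r')$, reverses the order, and replaces the position $j$ by $q-j$. The first points of $I$ and $J$ go to points of position $0$ and $r'$, respectively. Hence, up to translation, the part of $I$ in $S$ goes to the new block $J'$, and the part of $J$ in $S$ goes to $I'$.

Within a block, one passes from a point of $S$ to the next point of $S$ by some steps $(1,0)$ and $(0,1)$, followed by exactly one step $(1,1)$. Along the way $n-N-M$ decreases by $1$, and so does the new index $n'$. Thus $n=N+M+n'+\mathrm{const}$ on the part of each block in $S$. With $v'=(N',M')$ we get there
\[
\Phi=(w-\xi)N'+(w-\zeta)M'-wn'+\mathrm{const}\,.
\]
These weights are positive and independent. By induction, the highest point of $I'$ has a larger position than the highest point of $J'$. Since the map both exchanges the blocks and reverses positions, this is the claim.
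\end{proof}

\begin{corr}\label{dom}
For every integer $s\ne0$, the numbers in \eqref{XY} satisfy
\[
X_I+Y_J>Y_I+X_J\,.
\]
\end{corr}

\begin{proof}
Note that $X_n-Y_n=j_n$. If $s>0$, both sequences increase strictly. Then $X_I-Y_I=j_k=r$ and $X_J-Y_J=j_{r+1}=0$.

Let $s<0$ and $w=-rs$. Define the continuous function
\[
f(\xi,\zeta,w)=\max_{n\in I}\Phi_n-\max_{n\in J}\Phi_n\,.
\]
Then $f(q,0,w)=X_I-X_J$ and $f(0,p,w)=Y_I-Y_J$. Choose $\varepsilon_1,\varepsilon_2,\varepsilon_3>0$ so that they and $1$ are independent over $\bQ$, and consider
\[
\lambda\longmapsto f\big(\lambda q+\varepsilon_1,\ (1-\lambda)p+\varepsilon_2,\ w+\varepsilon_3\big)\,,\qquad 0\le\lambda\le1\,.
\]
This function is piecewise linear, and $d\Phi_n/d\lambda=j_n$. At rational $\lambda$ the three weights are independent. So by proposition \ref{key} the slope there is a positive integer. The function therefore increases by at least $1$ on $[0,1]$. Letting the $\varepsilon_i$ tend to $0$ gives $X_I-X_J\ge Y_I-Y_J+1$.
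\end{proof}

\section{The knot group}\label{Sgrp}

From now on the assumptions of theorem \ref{th1} are in force.

\subsection{A presentation}

In the letters $x,y,u$ define the words
\begin{align*}
E_x&=x^{N_1-N_0}\,u\,x^{N_2-N_1}\,u\cdots u\,x^{N_k-N_{k-1}}\,,\\
F_x&=x^{N_{k+1}-N_k}\,u\,x^{N_{k+2}-N_{k+1}}\,u\cdots u\,x^{N_{r+1}-N_r}\,.
\end{align*}
Let $E_y$ and $F_y$ be obtained from them by replacing $x$ by $y$ and $N$ by $M$. All exponents are non-negative. We call the factor $x^{N_n-N_{n-1}}$, or $y^{M_n-M_{n-1}}$, the $n$-th \emph{syllable}; it may be empty. By lemma \ref{chain}, all four words are palindromes.

\begin{lemma}\label{pres}
With $u=\ell^s$, the group of $K$ is
\[
\pi=\langle\,x,y,\ell\mid E_x=E_y\ell\,,\ \ \ell F_x=F_y\,\rangle\,.
\]
The degrees of the generators are $\vp(x)=q$, $\vp(y)=p$ and $\vp(\ell)=r$.
\end{lemma}

\begin{proof}
The curve $\Lambda=\{\eta\in\bZ+\frac12\}$ is a core of the annulus $T\setminus K_0$. It passes through both endpoints of $a$, namely $P$, where $\eta=\frac12$, and $P'$, where $\eta=r+\frac12$. Lift $\Lambda$ to the line $\eta=\frac12$ in the plane.

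The translate $a+v$, for $v\in\bZ^2$, lies in the open unit square with lower left corner $v$. On it, $\eta$ runs from $\frac12-j(v)$ to $r+\frac12-j(v)$. So the line meets $a+v$ exactly when $v\in\cC$. The intersection point is a lift of $P$ if $j(v)=0$, and a lift of $P'$ if $j(v)=r$. The line meets these translates in the order of the $v_n$. Between $a+v_{n-1}$ and $a+v_n$ it crosses $N_n-N_{n-1}$ vertical and $M_n-M_{n-1}$ horizontal grid lines.

Push $\Lambda$ slightly off $P$ and $P'$, so that it passes just outside $a$, through points $b$ and $b'$ on the prolongation of $a$. These points cut $\Lambda$ into a path $E$ from $b$ to $b'$ and a path $F$ from $b'$ to $b$.

The complement of $K_0\cup c$ is obtained by gluing the complements of the arcs $c\cap V$ and $c\cap W$ in $V$ and $W$ along
\[
A=T\setminus\big(K_0\cup\{P,P'\}\big)\,.
\]
Cutting $V\setminus c$ along a meridian disk bounded by $\{\theta_1=0\}$ and along the half-disk $D\cap V$ leaves a simply connected space. So $\pi_1(V\setminus c,b)$ is free on loops $x$ and $u_V$ dual to these two disks. We orient the loops so that $\Lambda$ crosses both disks positively. Similarly, $\pi_1(W\setminus c,b)$ is free on $y$ and $u_W$.

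Let $\alpha_V$ and $\alpha_W$ be paths from $b$ to $b'$ in $V$ and $W$ that avoid the cutting disks. They can be chosen to bound a slight enlargement of $D$. Thus $\ell=\alpha_W\alpha_V^{-1}$ is a preferred longitude of $c$.

The surface $A$ deformation retracts onto the union of $E$, $F$ and two small loops around $P$ and $P'$, based at $b$ and $b'$. We apply van Kampen's theorem with these two base points. The loop around $P$ gives $u_V=u_W$. We call this element $u$; it is a meridian of $c$. The loop around $P'$ gives $u\ell=\ell u$. Reading off the crossings of $E$ and $F$ with the cutting disks, we find
\[
E\alpha_V^{-1}=E_x\,,\qquad E\alpha_W^{-1}=E_y\,,\qquad
\alpha_VF=F_x\,,\qquad \alpha_WF=F_y\,.
\]
So $E$ and $F$ give the two relations in the statement.

Twisting along $D$ is a Dehn surgery on $c$. It adds a relation $u=\ell^{\pm s}$, which makes $u\ell=\ell u$ redundant. It remains to find the degrees and this sign.

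The loops $x$ and $y$ are freely homotopic to cores of $V$ and $W$ that miss $D$. Hence $\vp(x)=q$ and $\vp(y)=p$. The first relation gives $\vp(\ell)=qN_k-pM_k=r$.

The curve $\Lambda$ has linking number $pq$ with $K_0$, and passes $r-1$ times through $D$. After twisting, its linking number with $K$ is $pq+r(r-1)s$. On the other hand, it is represented by $E_xF_x$, which has degree $pq+(r-1)\vp(u)$. As $r>1$, we get $\vp(u)=rs$, and so $u=\ell^s$.
\end{proof}

\subsection{The Fox matrix}

For the relators $R_1=E_x\ell^{-1}E_y^{-1}$ and $R_2=\ell F_xF_y^{-1}$ we have, over $\bZ\pi$,
\[
m=\begin{pmatrix}m_{11}&-m_{12}\\ m_{21}&-m_{22}\end{pmatrix},
\]
where
\[
m_{11}=\frac{\partial E_x}{\partial x}\,,\qquad
m_{12}=\frac{\partial E_y}{\partial y}\,,\qquad
m_{21}=\ell\,\frac{\partial F_x}{\partial x}\,,\qquad
m_{22}=\frac{\partial F_y}{\partial y}\,.
\]
Each $m_{ih}$ is a sum of group elements with coefficient $+1$, which we call its \emph{terms}. There is one term for each letter $x$ or $y$ of the word in question. It is the subword preceding that letter, multiplied by $\ell$ in the case of $m_{21}$. The entries $m_{12}$ and $m_{21}$ may have no terms.

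Put $e=pM_k+rsk$, and
\[
\begin{array}{ll}
d_{11}=X_I-q\,,\qquad & d_{12}=Y_I-p\,,\\[1mm]
d_{21}=X_J-e-q\,,\qquad & d_{22}=Y_J-e-p\,.
\end{array}
\]
By corollary \ref{dom},
\begin{equation}\label{dd}
d_{11}+d_{22}>d_{12}+d_{21}\,.
\end{equation}

\begin{lemma}\label{deg}
\begin{enumerate}
\item Every term of $m_{ih}$ has degree at most $d_{ih}$.
\item Exactly $\mu$ terms of $m_{11}$ have degree $d_{11}$, and exactly $\nu$ terms of $m_{22}$ have degree $d_{22}$.
\item There are integers $c_{ih}$ such that the degrees of the terms of $m_{ih}$, counted with multiplicity, are invariant under $z\mapsto c_{ih}-z$, and
\[
c_{11}+c_{22}=c_{12}+c_{21}=C\,,\qquad C:=pq+r(r-1)s+r-p-q\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the initial subwords of $E_x$, $E_y$, $\ell F_x$ and $F_y$ that end with the $n$-th syllable. Their degrees are
\[
X_n\,,\qquad Y_n\,,\qquad X_n-e\,,\qquad Y_n-e\,,
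\]
respectively. If the syllable is not empty, the term of its last letter has degree smaller by $q$ (for $x$) or by $p$ (for $y$). The terms of its other letters have still smaller degree. This proves part 1.

For part 2 we must check that the $n$-th syllable of $E_x$ is not empty when $n\in I$ and $X_n=X_I$. We need the same for $F_y$ when $n\in J$ and $Y_n=Y_J$. Observe that a step in $\cC$ which increases the position must increase $N$, and a step which decreases the position must increase $M$.

Let $s>0$. The maxima are then attained only at $n=k$ and at $n=r+1$. The step to $v_k$ increases the position and the step to $v_{r+1}$ decreases it, as required.

Let $s<0$. The step to $v_1$ increases the position and the step to $v_{k+1}$ decreases it. So the first syllables of $E_x$ and $F_y$ are not empty. If a later syllable is empty, then $X_{n-1}>X_n$ or $Y_{n-1}>Y_n$, respectively, and $n$ does not attain the maximum. This proves part 2.

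Because the four words are palindromes, the symmetry in part 3 holds with
\[
\begin{array}{ll}
c_{11}=\vp(E_x)-q\,,\qquad & c_{12}=\vp(E_y)-p\,,\\[1mm]
c_{21}=\vp(F_x)+2r-q\,,\qquad & c_{22}=\vp(F_y)-p\,.
\end{array}
\]
Now use $\vp(E_x)=\vp(E_y)+r$, $\vp(F_y)=\vp(F_x)+r$ and $\vp(E_xF_x)=pq+r(r-1)s$.
\end{proof}

\section{Proof of the main theorems}\label{Spf}

Put $\delta=d_{11}+d_{22}$. Lemma \ref{deg} and \eqref{dd} give the following.

\begin{itemize}
\item[$(*)$] The product of a term of $m_{11}$ and a term of $m_{22}$ has degree in $[C-\delta,\delta]$. Each endpoint is attained by exactly $\mu\nu$ such products. The product of a term of $m_{12}$ and a term of $m_{21}$ has degree in the open interval $(C-\delta,\delta)$.
\end{itemize}

\subsection{The Alexander polynomial}

By $(*)$, the polynomial $\det m^1$ has span $2\delta-C$, and its extreme coefficients are $-\mu\nu$. So by \eqref{fox} the leading coefficient of $\Dl$ is $\pm\mu\nu$, and
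\begin{equation}\label{span}
\spn\Dl=2\delta-C-r+1\,.
\end{equation}
Substituting the values of $\delta$ and $C$ shows that this is twice the right-hand side of \eqref{genus}.

\subsection{The genus}

We always have $\spn\Dl\le2g(K)$, so the trivial knot needs no argument. Let $K$ be non-trivial, and take $\rho$ as in theorem \ref{thFV}.

The matrix $m^\rho$ consists of four blocks of size $d\times d$. For some $i$, a summand in the expansion of its determinant uses $i$ entries from each off-diagonal block and $d-i$ entries from each diagonal block. By $(*)$, all powers of $t$ in $\det m^\rho$ therefore have exponents in $[d(C-\delta),d\delta]$. The denominator in \eqref{wada} has span $dr$. Hence
\[
d\,(2g(K)-1)=\spn\tau(K,\rho)\le d\,(2\delta-C-r)\,.
\]
By \eqref{span} this says that $2g(K)\le\spn\Dl$. We have proved part 1 of theorem \ref{th1} and formula \eqref{genus}.

\subsection{Fiberedness}

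A fibered knot has a monic polynomial. Conversely, let $\Dl$ be monic, so that $\mu=\nu=1$. By theorem \ref{thSt} it suffices to show that $\ker\vp$ is finitely generated.

Consider the 2-complex of the presentation in lemma \ref{pres}, and let $Z$ be its covering with group $\ker\vp$. The vertices of $Z$ are the integers. From the vertex $i$ there start edges $x_i$, $y_i$ and $\ell_i$, which end at $i+q$, $i+p$ and $i+r$. The edges $\ell_i$ form $r$ disjoint lines.

Apart from $\ell$-edges, the lift of $R_h$ at the vertex $i$ runs through one edge $x_{i+z}$ for each term of degree $z$ in $m_{h1}$, and through one edge $y_{i+z}$ for each term of degree $z$ in $m_{h2}$.

By \eqref{dd} there is a real number $\kappa$ with
\[
d_{21}-d_{22}<\kappa<d_{11}-d_{12}\,.
\]
Assign the \emph{level} $i$ to $x_i$ and the level $i+\kappa$ to $y_i$. We apply lemma \ref{deg}. In the lift of $R_1$ at $i$, the edge $x_{i+d_{11}}$ occurs exactly once, and all other $x$- and $y$-edges have smaller level. The same is true of $y_{i+d_{22}}$ in the lift of $R_2$ at $i$.

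So every $x$- or $y$-edge is homotopic, with fixed endpoints, to a path made of $\ell$-edges and of $x$- and $y$-edges of smaller level. The indices of the latter differ from the index of the original edge by at most a constant $L$.

By part 3 of lemma \ref{deg}, the same argument applies to the lowest degrees. Thus, for a second choice of $\kappa$, and after enlarging $L$, every $x$- or $y$-edge can likewise be expressed through edges of larger level.

Let $Z_0\subset Z$ be the graph consisting of all vertices, all $\ell$-edges, and the edges $x_i,y_i$ with $|i|\le L$. Take an $x$- or $y$-edge of index $i>L$, and express it through edges of smaller level. These have positive index. So each of them either lies in $Z_0$, or has index greater than $L$ and smaller level. By induction on the level, our edge is homotopic to a path in $Z_0$. For $i<-L$ we use the second kind of expression in the same way.

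It follows that $Z_0$ is connected, and that $\pi_1(Z_0)$ maps onto $\pi_1(Z)=\ker\vp$. The graph $Z_0$ consists of $r$ lines and finitely many further edges, so its fundamental group is finitely generated. This completes the proof of theorems \ref{th1} and \ref{th2}, and of conjecture \ref{cj}. \qed

\section{Applications and examples}\label{Sex}

In this section $K=K(p,q|r,rs)$ is as in theorem \ref{th1}. The first consequence extends to Dean knots on any number of strings a property proved in \cite{St} for closed 3-braids.

\begin{corr}
If $\Dl(K)=1$, then $K$ is trivial. \qed
\end{corr}

For $s<0$, a failure of fiberedness requires an arithmetic coincidence among the parameters.

\begin{corr}
The knot $K$ is fibered in each of the following cases:
\begin{enumerate}
\item $p\ge r\cdot\gcd(p,rs)$ and $q\ge r\cdot\gcd(q,rs)$;
\item $r|s|>pq$.
\end{enumerate}
In particular, $K$ is fibered if $r\le\min(p,q)$ and $rs$ is coprime to $pq$.
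\end{corr}

\begin{proof}
Suppose that $X_n=X_{n'}$ for some $n<n'$ in $I$. Then $s<0$ and
\[
q(N_{n'}-N_n)=r|s|\,(n'-n)\,,
\]
where $0<n'-n<r$ and $N_{n'}-N_n\le p$. So $q/\gcd(q,rs)$ divides a positive number smaller than $r$, and $r|s|\le pq$. Hence $\mu=1$ in both cases. The argument for $\nu$ is the same, with $p$ and $q$ interchanged.
\end{proof}

\begin{exam}
For $K(4,3|2,-4)$ the points $v_1,v_2,v_3$ are $(2,1)$, $(3,2)$, $(4,3)$, and $k=1$. We have $X_1=6$ and $Y_2=Y_3=4$. So $\mu=1$, $\nu=2$ and $g=1$. Indeed,
\[
-\det m^1=2(1+t^3)-(t+t^2)=(1+t)(2t^2-3t+2)\,.
\]
\end{exam}

\begin{exam}
More generally, let $r\ge2$, $s\le-2$, $p=r|s|$ and $q=p-1$. Then $k=1$ and $v_1=(p-r,p-r-1)$. The remaining $r$ steps up to $v_{r+1}$ are all $(1,1)$, so $Y_n$ is constant on $J$. The knot is not fibered, its polynomial has leading coefficient $\pm r$, and its genus is $p(p-r-2)/2+1$.
\end{exam}

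\begin{exam}
Cancellation can be extensive away from the extreme degrees. For $K(17,5|9,-9)$ we have $k=7$ and
\[
(X_1,\dots,X_7)=(5,11,7,8,4,10,6)\,,\qquad (Y_8,Y_9,Y_{10})=(5,-4,4)\,.
\]
So this closed 17-braid is a fibered knot of genus $2$. The diagonal product in $\det m^1$ has 24 terms, in degrees $-6$ to $6$. All 15 terms of the off-diagonal product cancel against them, but they lie in degrees $-5$ to $5$. One finds $\Dl=t^2-1+t^{-2}$.
\end{exam}

Our presentation depends on the added twists being full ones, since only then do they arise from a Dehn surgery.

\begin{question}
Replace the exponent $rs$ in \eqref{braid} by an arbitrary integer for which the closure is a knot. Does a monic Alexander polynomial still imply that this knot is fibered?
\end{question}

For $p=3$ the answer is positive by \cite{St}.

{\small
\begin{thebibliography}{CDW}
\bibitem[AP]{AP} Adnan and K.~Park, \emph{The Alexander polynomial of twisted torus knots}, preprint (2024).
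\bibitem[BK]{BK} J.~S.~Birman and I.~Kofman, \emph{A new twist on Lorenz links}, J. Topol. {\bf 2} (2009), 227--248.
\bibitem[Br]{Br} K.~S.~Brown, \emph{Trees, valuations, and the Bieri--Neumann--Strebel invariant}, Invent. Math. {\bf 90} (1987), 479--504.
\bibitem[CDW]{CDW} P.~J.~Callahan, J.~C.~Dean and J.~R.~Weeks, \emph{The simplest hyperbolic knots}, J. Knot Theory Ramifications {\bf 8} (1999), 279--297.
\bibitem[Cr]{Cr} R.~H.~Crowell, \emph{Genus of alternating link types}, Ann. of Math. {\bf 69} (1959), 258--275.
\bibitem[De]{De} J.~C.~Dean, \emph{Small Seifert-fibered Dehn surgery on hyperbolic knots}, Algebr. Geom. Topol. {\bf 3} (2003), 435--472.
\bibitem[Do]{Do} B.~G.~Doleshal, \emph{Fibered and primitive/Seifert twisted torus knots}, J. Knot Theory Ramifications {\bf 22} (2013).
\bibitem[FV]{FV} S.~Friedl and S.~Vidussi, \emph{The Thurston norm and twisted Alexander polynomials}, J. Reine Angew. Math. {\bf 707} (2015), 87--102.
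\bibitem[HM]{HM} M.~Hirasawa and K.~Murasugi, \emph{Double-torus fibered knots and pre-fiber surfaces}, Musubime to Teijigen Topology (1999), 43--49.
\bibitem[Ki]{Ki} T.~Kitano, \emph{Twisted Alexander polynomial and Reidemeister torsion}, Pacific J. Math. {\bf 174} (1996), 431--442.
\bibitem[Le]{Le} S.~Lee, \emph{Twisted torus knots that are unknotted}, Int. Math. Res. Not. (2014), 4958--4996.
\bibitem[Mo]{Mo} H.~R.~Morton, \emph{The Alexander polynomial of a torus knot with twists}, J. Knot Theory Ramifications {\bf 15} (2006), 1037--1047.
\bibitem[Mu]{Mu} K.~Murasugi, \emph{On the genus of the alternating knot I, II}, J. Math. Soc. Japan {\bf 10} (1958), 94--105, 235--248.
\bibitem[Mu2]{Mu2} K.~Murasugi, \emph{On a certain subgroup of the group of an alternating link}, Amer. J. Math. {\bf 85} (1963), 544--550.
\bibitem[Ni]{Ni} Y.~Ni, \emph{Closed 3-braids are nearly fibred}, arXiv:math/0510243.
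\bibitem[Ra]{Ra} G.~Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. {\bf 34} (1979), 315--328.
\bibitem[Sa]{Sa} J.~Stallings, \emph{On fibering certain 3-manifolds}, in: Topology of 3-manifolds and related topics, Prentice-Hall (1962), 95--100.
\bibitem[St]{St} A.~Stoimenow, \emph{Properties of closed 3-braids and other link braid representations}, arXiv:math/0606435.
\bibitem[Wa]{Wa} M.~Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology {\bf 33} (1994), 241--256.
\end{thebibliography}
}

\end{document}
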